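\documentclass[preprint,amsmath,amssymb]{revtex4}
\begin{document}
\title{Exact Large Deviations and Avalanche Cutoff at the Transition from KPZ to Tilted Interface Behavior in the Asymmetric Avalanche Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For the integrable asymmetric avalanche process on a ring of $N$ sites, we obtain all cumulants of the current and its large deviation function throughout the critical window, where only the first two cumulants were known. The scaling function is explicit, does not depend on the toppling parameter $\mu$, and connects the Derrida-Lebowitz function of the KPZ class with compound Poisson statistics. Its pole gives the exact exponential cutoff of the avalanche size distribution, which contains the number $\zeta(3/2)$ at the critical point. For nonintegrable toppling probabilities we find the limiting law of the avalanche size above the critical line, and show that the probability of a giant avalanche vanishes with the exponent $3-\alpha$ when $\alpha<3$.
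\end{abstract}
\maketitle

An interface driven through a random medium scales differently according to whether the disorder is annealed or quenched \cite{hhz}. Annealed noise generically leads to the Kardar-Parisi-Zhang (KPZ) class \cite{KPZ}. In a quenched anisotropic medium, a tilted interface (TI) depins through large avalanches and forms a separate class \cite{TKD,MZ}. For the KPZ class on a ring much more than the exponents is known: the large deviations of the height at long times are described by one function, found by Derrida and Lebowitz \cite{DL}. It is natural to ask what replaces this function at the depinning point.

The question can be posed in the asymmetric avalanche process (ASAP) \cite{piph}, which passes from intermittent to continuous flow at a density $\rho_c$. Povolotsky, Priezzhev and Hu \cite{source} found its average avalanche size on a ring of $N$ sites for general toppling probabilities. They described the crossover of this average in the window $|\rho-\rho_c|\sim N^{-1/2}$ and identified the transition as one from KPZ to TI behavior. For the integrable ASAP they also obtained the Derrida-Lebowitz function below $\rho_c$, by an expansion that fails inside the window \cite{pph}. Later, Trofimova and Povolotsky \cite{TP} computed the second cumulant of the current, both exactly and in the window, and compared it with an Ornstein-Uhlenbeck description of avalanches. To our knowledge, neither the higher cumulants nor the large deviation function has been found in the window.

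In this Letter we obtain the whole cumulant generating function of the integrable ASAP in the window, Eqs.~(\ref{limit})--(\ref{sheet}), and the exact cutoff of the avalanche size distribution, Eq.~(\ref{sc}). Both follow from a solution on the finite ring, Eq.~(\ref{exact}). We begin with general toppling probabilities above $\rho_c$, where we replace the average of Ref.~\cite{source} by the full limiting law, Eq.~(\ref{law}).

Let $p$ particles occupy a ring of $N$ sites, $2\le p<N$. A configuration is stable if no site holds more than one particle. \textbf{I.} In a stable configuration, each particle jumps one site to the right at rate one. \textbf{II.} A site with $n\ge2$ particles topples. It sends all of them to the next site with probability $\mu_n\in(0,1)$, and otherwise keeps one and sends $n-1$. Topplings take no time and continue until the configuration is stable. We put $\mu_1=0$.

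The size $S$ of an avalanche is the number of particle steps made in it, including the initial jump. In the stationary state the configuration and the jumping particle are uniformly distributed, and \cite{source}
\begin{equation}
V=\langle S\rangle=\binom{N-1}{p-1}^{-1}\sum_{n=1}^{p}n\,a_n\binom{N}{p-n},
\qquad a_n=\prod_{j=2}^{n}\frac{\mu_j}{1-\mu_j}.
\label{V}
\end{equation}
Let $Y_t$ be the number of particle steps up to time $t$, so that $Y_t/N$ is the advance of the associated interface. The current cumulants are $c_n=\lambda^{(n)}(0)$, where
\begin{equation}
\lambda(\gamma)=\lim_{t\to\infty}t^{-1}\ln\langle e^{\gamma Y_t}\rangle .
\end{equation}

Let $M_\gamma(C,C')$ be the total weight of the avalanches leading from $C$ to $C'$, each counted with its probability times $e^{\gamma S}$. Then $\lambda$ is the Perron eigenvalue of $p(M_\gamma-1)$. An avalanche is a finite absorbing Markov chain, so the entries of $M_\gamma$ are rational functions of $e^\gamma$ with nonnegative Taylor coefficients. They are all finite below some $\gamma_c\in(0,\infty)$, where at least one has a pole. Since $M_\gamma$ is irreducible, $\lambda$ is analytic for real $\gamma<\gamma_c$, diverges as $\gamma\uparrow\gamma_c$, and is infinite beyond. The sequence $\mathrm{Prob}(S>k)$ is monotone and obeys a linear recursion, so
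\begin{equation}
\mathrm{Prob}(S>k)=e^{-\gamma_c k+o(k)},\qquad k\to\infty .
\label{tail}
\end{equation}
Thus $1/\gamma_c$ is the size cutoff on the ring.

\textit{For general toppling probabilities}, suppose that $\mu_n=\mu_\infty+O(1/n)$ with $0<\mu_\infty<1$. Put $\rho_c=1-\mu_\infty$ and $u_c=\rho_c/(1-\rho_c)$. Let $n_j$ be the number of particles that move at step $j$ of an avalanche, with $n_0=1$. At step $j$ the moving particles enter a site with $\eta_j\in\{0,1\}$ resting ones, raise its occupation to $m_j=n_{j-1}+\eta_j$, and leave $\xi_j\in\{0,1\}$ behind.

On an infinite lattice with independent $\eta_j$ of mean $\rho$, the number $n_j$ goes from $n$ to $n+1$ with probability $\rho\mu_{n+1}$, and to $n-1$ with probability $(1-\rho)(1-\mu_n)$. For $\rho>\rho_c$ this birth-and-death chain escapes to infinity with the probability $P_\infty$ given by
\begin{equation}
\frac1{P_\infty}=1+\sum_{n\ge1}\frac{1}{a_n\mu_{n+1}}\left(\frac{1-\rho}{\rho}\right)^n .
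\label{Pinf}
\end{equation}
On the ring $n_j$ is not Markovian, because $\eta_{j+N}=\xi_j$. We treat this memory by the splitting and renewal method for rare events \cite{renewal}.

Let $p/N\to\rho\in(\rho_c,1)$ and fix $\delta>0$ with $\rho>\rho_c+5\delta$. The state of an avalanche is the binary word $\omega$ formed by the $N$ sites ahead of it. A lap of $N$ steps replaces this word by the word of new $\xi$'s. Call a word good if $|\omega_1+\dots+\omega_j-\rho_cj|\le\delta N$ for all $j\le N$.

In a lap starting from a good word, $n_j\ge p-\rho_cN-3\delta N\ge\delta N$ as long as the new digits obey the same inequality. Up to the first violation, their law is therefore within constant factors of the Bernoulli law with mean $\rho_c$. Two facts follow. By Hoeffding's inequality, the lap produces a good word except with probability $e^{-cN}$. Also, the law of the new word is at least $c'$ times the Bernoulli law conditioned on good words, with $c'>0$ independent of $N$. We may thus declare each such lap a renewal with probability $c'$, in such a way that the word after a renewal has this conditioned law and is independent of the past.

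For a lap starting from an arbitrary word, compare the true law with a reference law in which $\xi_j$ is an independent Bernoulli variable of mean $\rho_c$ whenever $m_j\ge2$. Under the reference law, $m_j$ is a fixed number minus a binomial variable, so it takes any given value with probability $O(j^{-1/2})$. A step with $m_j=m$ contributes $O(m^{-2})$ to the relative entropy of the reference law with respect to the true one. The total is therefore $O(\sqrt N)$. Under the reference law, the lap ends the avalanche or produces a good word with probability at least $1/2$. By the entropy inequality, the true probability is at least $e^{-C\sqrt N}$.

Up to an error of at most $Np$, the size $S$ is $N$ times the number of particles crossing the initial bond. This number is the sum of the values of $n_j$ at the beginnings of the laps. Cutting the sum at the renewals gives an initial piece followed by independent, identically distributed cycles. By the preceding bound, the contribution $Z$ of any piece satisfies $\langle e^{Z/W}\rangle\le2$ for some $W$ with $\ln W=O(\sqrt N)$.

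A cycle ends the avalanche with a probability $\epsilon$ such that $0<\epsilon\le e^{-cN}/c'$. Put $S_1=\langle Z\rangle/\epsilon$ for a cycle and $\gamma=y/S_1$ with $y<1$, so that $|\gamma|\le|y|\epsilon$. Then $\langle e^{\gamma Z}\rangle=1+y\epsilon+O(\epsilon^2W^2)$. The Cauchy-Schwarz inequality gives $\langle e^{\gamma Z};\mathrm{end}\rangle=\epsilon+O(\epsilon^{3/2}W)$. The sum of all cycles therefore has the generating function
\begin{equation}
\frac{\langle e^{\gamma Z};\mathrm{end}\rangle}{1-\langle e^{\gamma Z};\mathrm{renewal}\rangle}\to\frac1{1-y},
\end{equation}
while the initial piece and the error $Np$ contribute factors tending to one.

It remains to show that a first renewal occurs with probability tending to $P_\infty$. Fix a large $l$. Under the uniform measure, $\eta_1+\dots+\eta_j\ge(\rho_c+2\delta)j$ for all $l\le j\le N$, except with probability $O(e^{-cl})$. The first $l$ steps converge in law to those on the infinite lattice, where the average of the $\xi_j$ tends to $\rho_c$ on survival. Up to errors vanishing as $l\to\infty$, the avalanche is therefore over by step $l$ with probability $1-P_\infty$, and is alive with $\xi_1+\dots+\xi_l\le(\rho_c+\delta/2)l$ with probability $P_\infty$.

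In the second case $n_j\ge\delta j$ as long as $\xi_1+\dots+\xi_j\le(\rho_c+\delta)j$, and the conditional mean of $\xi_{j+1}$ is then within $\delta/4$ of $\rho_c$. By Azuma's inequality, this persists up to $j=N$ and produces a good word, except with probability $O(e^{-cl})$. A renewal then follows with probability tending to one. Convergence of generating functions near $y=0$ implies $V/S_1\to P_\infty$, and we arrive at
\begin{equation}
\lim_{N\to\infty}\left\langle e^{yP_\infty S/V}\right\rangle=1-P_\infty+\frac{P_\infty}{1-y},\qquad y<1 .
\label{law}
\end{equation}
An avalanche is thus giant with probability $P_\infty$, and its size is then exponentially distributed. In particular, $\langle S^k\rangle\simeq k!\,V^kP_\infty^{1-k}$ for every $k\ge1$.

For the family of Ref.~\cite{source}, $\mu_n/(1-\mu_n)=u_c^{-1}\exp[(\alpha-2)/n+O(n^{-2})]$ and $a_n\sim n^{\alpha-2}u_c^{-n}$. Equation (\ref{Pinf}) then gives
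\begin{equation}
P_\infty\sim(\rho-\rho_c)^{3-\alpha}
\end{equation}
for $\alpha<3$, and a jump of $P_\infty$ at $\rho_c$ for $\alpha>3$. This bears on the violation of the relation $\tau=1+(d-1/\nu)/D$ noted in Ref.~\cite{source}. The exponents proposed there, $\tau=2-\alpha/3$, $\nu=2$ and $D=3/2$, satisfy $\tau=1+(3-\alpha)/(\nu D)$. The violated relation is the same formula with the survival exponent set to $d\nu-1=1$, which is its true value only for $\alpha=2$.

\textit{In the integrable case}, $\mu_2=\mu\in(0,1)$ and $\mu_{n+1}=\mu(1-\mu_n)$. With $q=-\mu$ and $[n]=(1-q^n)/(1-q)$, this means $1-\mu_n=[n]$, $a_n=\mu^{n-1}/[n]$, $u_c=1/\mu$ and $\alpha=2$. We use the Bethe function \cite{piph,pph}
\begin{equation}
\Psi(x_1,\dots,x_p)=\sum_{\kappa}\prod_{i<j}\frac{u_{\kappa i}-qu_{\kappa j}}{u_{\kappa i}-u_{\kappa j}}\prod_i z_{\kappa i}^{x_i},
\qquad z_j=\frac{1+u_j}{1+qu_j},
\label{Psi}
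\end{equation}
where $\kappa$ runs over permutations. The combination $1-(1+q)z_2+qz_1z_2$ equals $qu_1-u_2$ times a symmetric factor. Hence, in any two adjacent arguments,
\begin{equation}
\Psi(x,x)=(1-\mu)\Psi(x,x+1)+\mu\Psi(x+1,x+1).
\label{two}
\end{equation}
By induction on $n$, with the recursion for $\mu_n$, the value of $\Psi$ with $n$ particles on one site equals its average after that site topples. Furthermore, $\Psi(x_2,\dots,x_p,x_1+N)=e^{\gamma N}\Psi(x_1,\dots,x_p)$ if
\begin{equation}
z_k^N\prod_{j\ne k}(qu_k-u_j)=e^{\gamma N}\prod_{j\ne k}(u_k-qu_j),\qquad k=1,\dots,p.
\label{BAE}
\end{equation}

In that case $f=e^{-\gamma\sum x_i}\Psi$ is a function on ring configurations, and $f$ times $e^{\gamma\times\text{steps}}$ is a martingale during an avalanche. For small $\gamma$ it is dominated by an integrable variable, so it can be stopped when the avalanche ends. Summing over the initial jumps gives $pM_\gamma f=(\sum_jz_j)f$.

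The function $\Psi$ is analytic in the $u_j$ near zero, where it takes the value $\prod_{j=1}^p[j]\neq0$ \cite{Mac}. Zero is a simple eigenvalue of $M_0-1$. Any solution of Eq.~(\ref{BAE}) with small $\gamma$ and small distinct $u_j$ therefore gives the Perron eigenvalue, $\lambda=\sum_j(z_j-1)$.

To construct such a solution we adapt the functional method developed for the exclusion process in Refs.~\cite{Prolhac,GLMV}. Put $\phi(u)=(1+u)^N/u^p$. Let $X$ be the operator on Laurent series that annihilates constants and multiplies $u^k$, $k\ne0$, by $q^{|k|}/(1-q^{|k|})$. On any prescribed annulus, the implicit function theorem gives for small $B$ a unique small solution $w=\sum_kw_ku^k=O(B)$ of
\begin{equation}
w=-\ln\left(1-B\phi\,e^{Xw}\right).
\label{w}
\end{equation}
Choose $r<u_c$ inside the annulus and define
\begin{equation}
Q(u)=u^p\exp\left(-\sum_{k\ge1}\frac{w_{-k}u^{-k}}{1-q^k}\right),\qquad
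P(u)=\exp\left(-\sum_{k\ge1}\frac{w_{k}u^{k}}{1-q^k}\right),
\label{QP}
\end{equation}
for $|u|\ge r$ and $|u|\le r$, respectively. Equation (\ref{w}) becomes
\begin{equation}
e^{-w_0}Q(u)P(u)=q^pQ(u/q)P(qu)-B(1+u)^N .
\label{Wr}
\end{equation}

Since $P=1+O(B)$, Eq.~(\ref{Wr}) continues $Q$ analytically to $0<|u|\le r$. The maximum of $|Q|$ on a circle is at most $|q|^p(1+O(B))$ times its maximum on the circle larger by the factor $1/|q|$, plus $O(B)$. So $Q$ is bounded near zero, and hence is a monic polynomial of degree $p$. Its lower coefficients are $O(B)$, and $Q(0)=-B(1+O(B))/(1-q^p)$. For small $B\ne0$, its roots $u_j$ are therefore distinct, nonzero and of order $|B|^{1/p}$.

Putting $u=u_k$ and $u=qu_k$ in Eq.~(\ref{Wr}) and eliminating $B/P(qu_k)$, we obtain Eq.~(\ref{BAE}) with $\gamma N=w_0$. Equation (\ref{QP}) gives $\sum_ju_j^n=nw_{-n}/(1-q^n)$, while $z_j-1=(1-q)\sum_{n\ge1}\mu^{n-1}u_j^n$. The result is
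\begin{equation}
\gamma=\frac1N\oint_{|u|=r}\frac{du}{2\pi iu}\,w(u),\qquad
\lambda=\oint_{|u|=r}\frac{du}{2\pi iu}\,w(u)E(u),
\label{exact}
\end{equation}
where
\begin{equation}
E(u)=\sum_{n\ge1}na_nu^n=(1+\mu)\sum_{k\ge0}\frac{q^ku}{(1+q^{k+1}u)^2}.
\end{equation}
Iterating Eq.~(\ref{w}) and eliminating $B$ yields every cumulant for all $N$ and $p$. The first order, $w=B\phi$, gives $c_1=pV$ with $V$ from Eq.~(\ref{V}). As a check of the second order, take $N=3$, $p=2$ and $\mu=1/2$. Equation (\ref{exact}) gives $c_2=25$, as does the elementary expression $\lambda=e^\gamma+e^{2\gamma}/(2-e^{2\gamma})-2$ for this case.

\textit{In the critical window}, let
\begin{equation}
p=N\rho_c+\beta\sigma\sqrt N+o(\sqrt N),\qquad \sigma^2=\rho_c(1-\rho_c),\qquad s=\sigma N^{3/2}\gamma .
\end{equation}
Introduce $h=1/(\sigma\sqrt N)$ and $u=u_ce^{h(x+\beta)}$. Write $B\phi(u)=b\psi(x)$, where $\psi=e^{\beta^2/2}\phi(u)/\phi(u_c)$. Then $\psi(x)\to e^{x^2/2}$ locally uniformly, and $|\psi(x)|\le Ce^{-c|x|^2}$ for imaginary $x$ with $|x|\le\pi/h$. The function $E$ has a double pole at $u_c$ and no other pole in $|u|<u_c^2$. For bounded $\mathrm{Re}\,x$ and $|\mathrm{Im}\,x|\le\pi/h$,
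\begin{equation}
(1-\rho_c)h^2E=(x+\beta)^{-2}+O(h^2).
\label{Eas}
\end{equation}

We must continue Eq.~(\ref{exact}) from small $B$ to the whole real range of $s$, uniformly in $N$. Fix $A>|\beta|$ and put $d_0=1/(A+1)$. For $a=A$ or $a=A+1$, let $\Gamma_a$ run up the imaginary axis from $-i\pi/h$ to $i\pi/h$, with the detour
\[
-id_0\;\to\;-a-id_0\;\to\;-a+id_0\;\to\;id_0 .
\]
In the $u$ plane this is a closed contour around zero that leaves the pole $u_c$ outside. Define $I[g]=\int_{\Gamma_A}wg\,dx/(2\pi i)$ and $v=Xw$. For small $b$, Eqs.~(\ref{w}) and (\ref{exact}) read
\begin{align}
w&=-\ln(1-b\psi e^{v}),& v(u)&=h\,I[K(u/\cdot)],\label{fix}\\
s&=I[1],& \lambda/\sqrt{Nu_c}&=I[(1-\rho_c)h^2E].\label{sl}
\end{align}
The kernel $K(y)=\sum_{k\ge1}q^k(y^k+y^{-k})/(1-q^k)$ is analytic for $\mu<|y|<1/\mu$. We regard Eq.~(\ref{fix}) as a fixed-point problem for a bounded analytic function $v$ on the annulus $\mu^{1/2}<|u/u_c|<\mu^{-1/2}$, and use two parametrizations.

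The first parameter is $b$ itself, in the range $b<e^{-A^2/2}$. On $\Gamma_A$ the phase of $e^{x^2/2}$ is $\mathrm{Re}\,x\,\mathrm{Im}\,x\in[-1,1]$. The function $1-be^{x^2/2}$ is therefore either nonreal or positive there, and we take the principal logarithm.

The second parameter is a real zero $x_0$ of the argument of the logarithm, with $|x_0|<A+1$. This follows the idea of continuing one Bethe root separately \cite{DL}. We put $b=e^{-v(x_0)}/\psi(x_0)$ and redefine
\begin{equation}
I[g]=\int_{\Gamma_{A+1}}\frac{dx}{2\pi i}\,wg+\int_{-A-1}^{x_0}g\,dx .
\label{I2}
\end{equation}
Here the logarithm is continued along each half of the contour from its outer end. This is possible because the limiting argument $1-e^{(x^2-x_0^2)/2}$ does not vanish on $\Gamma_{A+1}$.

Let either parameter range over a compact interval. The argument of the logarithm then stays away from zero on the contour, and $|w|\le Ce^{-c|x|^2}$. These bounds hold uniformly for large $N$, for parameters in a fixed complex neighborhood of the interval, and for $v$ in a fixed small ball. The map $v\mapsto hI[K]$ is thus analytic and has norm $O(h)$ on this ball. By Cauchy's estimate it is a contraction on the ball of half the radius.

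Its unique fixed point is $O(h)$ and analytic in the parameter. By conjugation symmetry, real parameters give real $b$, $s$ and $\lambda$. Dominated convergence shows that the right sides of Eq.~(\ref{sl}) converge to $I[1]$ and $I[(x+\beta)^{-2}]$, evaluated with $v=0$ and $\psi=e^{x^2/2}$. The convergence is uniform in the complex neighborhood. For $\lambda$ in the second parametrization, we require $x_0<-\beta$.

The two parametrizations agree on compact parts of $-A-1<x_0<-A$. Indeed, by Hurwitz's theorem $x_0$ is then the only zero of $1-b\psi e^v$ between $\Gamma_A$ and $\Gamma_{A+1}$, and it is simple. Moving $\Gamma_A$ across it leaves a cut on which $w$ jumps by $2\pi i$, and this gives exactly the last term of Eq.~(\ref{I2}). The fixed points then coincide by uniqueness. We have obtained one analytic curve $(\gamma,\lambda)$, along which first $b$ increases through zero and then $x_0$ increases up to $-\beta$.

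For fixed $N$ and small $b$, uniqueness identifies this curve with Eq.~(\ref{exact}), and so with the graph of the Perron eigenvalue. By analyticity the identification persists as long as $\gamma<\gamma_c$. The curve cannot reach $\gamma_c$ while its $\lambda$ is finite, since the Perron eigenvalue diverges there. The identification therefore holds along the whole curve. As $x_0\uparrow-\beta$, the last term of Eq.~(\ref{I2}) diverges for $g=E$, while everything else stays finite. Hence $x_0=-\beta$ corresponds exactly to $\gamma=\gamma_c$.

It remains to evaluate the limiting integrals. For small $b$ we expand the logarithm and use $(x+\beta)^{-2}=\int_0^\infty ye^{y(x+\beta)}dy$ on a vertical line to the left of $-\beta$. The Gaussian integrals produce the function
\begin{equation}
F(\beta)=\int_0^\infty y\,e^{\beta y-y^2/2}\,dy ,
\end{equation}
which is the crossover function $g_2(\beta/\sqrt2)$ of Ref.~\cite{source}. We obtain our main result,
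\begin{equation}
\lim_{N\to\infty}\frac{1}{\sqrt{Nu_c}}\,\lambda\!\left(\frac{s}{\sigma N^{3/2}}\right)=\Phi_\beta(s),\qquad s<s_c(\beta),
\label{limit}
\end{equation}
where $s_c$ is given in Eq.~(\ref{sc}) below and
\begin{equation}
s=\frac{\mathrm{Li}_{3/2}(b)}{\sqrt{2\pi}},\qquad
\Phi_\beta=\frac1{\sqrt{2\pi}}\sum_{k\ge1}\frac{b^k}{\sqrt k}\,F(\beta\sqrt k).
\label{Phi}
\end{equation}
Here $\mathrm{Li}_a(b)=\sum_{k\ge1} b^k/k^a$. For $b\le-1$ the series are replaced by the contour integrals that they represent.

For $\beta\ge0$, the range is $b<e^{-\beta^2/2}$. For $\beta<0$, the parameter $b=e^{-x_0^2/2}$ reaches one at $x_0=0$, and the curve continues to $0<x_0<|\beta|$. The limiting contour integral in Eq.~(\ref{I2}) is even in $x_0$. On this last part, Eq.~(\ref{Phi}) therefore holds with $b=e^{-x_0^2/2}$ and the additions
\begin{equation}
s\to s+2x_0,\qquad \Phi_\beta\to\Phi_\beta+\frac{2x_0}{\beta^2-x_0^2}.
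\label{sheet}
\end{equation}

The variable $s$ increases strictly along the curve, starting from $-\infty$. For $b<1$ this follows from $\mathrm{Li}_{1/2}(b)/b>0$. The inequality $\sum_k k^{-1/2}e^{-kx_0^2/2}<\sqrt{2\pi}/|x_0|$ gives $0<ds/dx_0<1$ for $x_0<0$, and hence $1<ds/dx_0<2$ for $x_0>0$. Uniform convergence in the parameter thus implies Eq.~(\ref{limit}) for every $s<s_c$. The endpoint $x_0=-\beta$ gives the cutoff in Eq.~(\ref{tail}):
\begin{equation}
\lim_{N\to\infty}\sigma N^{3/2}\gamma_c=s_c(\beta)=\frac{\mathrm{Li}_{3/2}(e^{-\beta^2/2})}{\sqrt{2\pi}}+|\beta|-\beta .
\label{sc}
\end{equation}
Neither $\Phi_\beta$ nor $s_c$ depends on $\mu$. At the critical point, the function that replaces that of Derrida and Lebowitz is
\begin{equation}
\sqrt{2\pi}\,s=\mathrm{Li}_{3/2}(b),\qquad \sqrt{2\pi}\,\Phi_0=\mathrm{Li}_{1/2}(b),\qquad b<1,
\end{equation}
and $s_c(0)=\zeta(3/2)/\sqrt{2\pi}\approx1.042$.

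Because the convergence is uniform in a complex neighborhood of $b=0$, it extends to all derivatives. With $F_k=F(\beta\sqrt k)$, Lagrange inversion gives
\begin{equation}
\frac{c_n}{\sqrt{Nu_c}\,(\sigma N^{3/2})^n}\to
(2\pi)^{(n-1)/2}\frac{d^{n-1}}{db^{n-1}}\left[\left(\frac{b}{\mathrm{Li}_{3/2}(b)}\right)^{n}\sum_{k\ge1}\sqrt k\,F_kb^{k-1}\right]_{b=0}.
\end{equation}
For $n=1,2,3$ the right side equals
\begin{equation}
F_1,\qquad \sqrt\pi\,(2F_2-F_1),\qquad \pi\left[4\sqrt3\,F_3-6F_2+\left(3-\frac4{\sqrt3}\right)F_1\right].
\end{equation}
The crossovers for $n=1$ and $n=2$ were first obtained in Refs.~\cite{source} and \cite{TP}, respectively.

The two edges of the window recover the two phases. For $\beta\to-\infty$ at fixed $|b|<1$, the expansion $F(\beta)=\beta^{-2}-3\beta^{-4}+O(\beta^{-6})$ gives
\begin{equation}
\Phi_\beta=\frac{s}{\beta^2}-\frac{3\,\mathrm{Li}_{5/2}(b)}{\sqrt{2\pi}\,\beta^4}+O(\beta^{-6}).
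\end{equation}
This is a drift plus the Derrida-Lebowitz function, in agreement with Ref.~\cite{pph}. For $\beta\to+\infty$ at fixed $y=s/s_c\in(-1,1)$, the identity $F(\beta)=F(-\beta)+\sqrt{2\pi}\beta e^{\beta^2/2}$ gives $\Phi_\beta/\beta\to y/(1-y)$. This describes exponentially distributed jumps arriving at the Poisson rate $\beta\sqrt{Nu_c}$. To leading order that rate equals $pP_\infty$, since Eq.~(\ref{Pinf}) gives $P_\infty=(\rho-\rho_c)/[\rho(1-\rho_c)]$ in the integrable case.

For fixed $N$, the function $\lambda$ is smooth and diverges at $\gamma_c$, so the G\"artner-Ellis theorem \cite{DZ} applies to $Y_t/t$. The rescaled convex functions converge by Eqs.~(\ref{limit}) and (\ref{sc}), and so do their Legendre transforms for $j>0$. Taking $t\to\infty$ and then $N\to\infty$, we have
\begin{equation}
-\frac{\ln\mathrm{Prob}(Y_t/t\approx\rho_cN^2j)}{t\sqrt{Nu_c}}\to G_\beta(j)=\sup_{s<s_c}\,[sj-\Phi_\beta(s)].
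\end{equation}

To find the tails of $G_\beta$, put $b=-e^{k^2/2}$ with large $k$. On $\Gamma_A$, the logarithm equals $(k^2+x^2)/2+O(1)$ for $|\mathrm{Im}\,x|\le k$, and is bounded and rapidly decaying beyond. Integration gives $s=-k^3/(3\pi)+O(k)$ and $\Phi_\beta=-k/\pi+O(1)$. Hence $\Phi_\beta=-(3|s|/\pi^2)^{1/3}+O(1)$ as $s\to-\infty$. The power $1/3$ is $\tau-1$ for the TI exponent $\tau=4/3$. It follows that
\begin{equation}
G_\beta(j)\simeq\frac{2}{3\pi\sqrt j}\quad(j\to0),\qquad G_\beta(j)\simeq s_c(\beta)\,j\quad(j\to\infty).
\end{equation}

Equation (\ref{sc}) also shows a limitation of the random walk description of Refs.~\cite{source,TP}. In our units and at $\beta=0$, its diffusion limit has the generator $\partial_x^2-x\partial_x$ with absorption at zero, and the size is the area under the path. Weighting the area by $s>0$ adds the term $sx$. Conjugation by $e^{sx}$ turns the resulting operator into $\partial_x^2+(2s-x)\partial_x+s^2$. The survival decay rate for the drift $2s-x$ is smaller than its value one at $s=0$. The exponential moment of the area thus diverges already for $s\ge1$, whereas $s_c(0)>1$. That description reproduces the mean size but not the cutoff. It ignores the fact that after one lap an avalanche meets the particles it has itself left behind.

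\textit{Two related models} have the same scaling function. First, let particles jump right and left with rates $R$ and $L$, as in Refs.~\cite{pph,TP}. The Bethe function is unchanged, and $\lambda=\sum_j[R(z_j-1)+L(z_j^{-1}-1)]$. This replaces $E$ by $(R+\mu L)E-L(1+\mu)u/(1+u)^2$. For small $B$ the new pole is cancelled by the zero of $\phi$ at $u=-1$, and the new term is bounded on $\Gamma_a$. The limit (\ref{limit}) is therefore multiplied by $R+\mu L$, and Eq.~(\ref{sc}) is unchanged.

Second, let $\mu_n=\mu$ for all $n\ge1$, so that a lone moving particle also continues with probability $\mu$. This is totally asymmetric activated random walk \cite{CR}, driven by single jumps, with $\rho_c=1-\mu$. Take $q=0$ in Eq.~(\ref{Psi}), so that Eq.~(\ref{two}) becomes $\Psi(x,x)=\Psi(x,x+1)$. Represent each resting particle by applying $(1-\mu T)/(1-\mu)$ to its coordinate, where $T$ is the unit shift. This operator has no effect when a moving particle is on the same site. The toppling rule is then the identity $1=(1-\mu)\cdot(1-\mu T)/(1-\mu)+\mu T$ applied to the first particle on the site.

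The eigenvalue of this model is $\sum_j[(1-\mu)z_j/(1-\mu z_j)-1]$. Equation (\ref{exact}) follows with $X=0$ and $E=(1-\mu)u/(1-\mu-\mu u)^2$. This $E$ satisfies Eq.~(\ref{Eas}) with $u_c=(1-\mu)/\mu$, so Eqs.~(\ref{limit})--(\ref{sc}) hold as they stand.

In summary, we have obtained all current cumulants of the integrable ASAP, its large deviation function across the transition from KPZ to TI behavior, and the exact cutoff of its avalanches. For general toppling probabilities we have found the limiting size distribution above the critical line and the survival exponent $3-\alpha$. The results in the window rely on integrability. We expect them to hold for all toppling probabilities with $\alpha=2$, but have not proved this, and the corresponding functions for $\alpha\ne2$ remain unknown.

\end{document}
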